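\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\num}[1]{\lvert #1\rvert}
\newcommand{\od}{\overline{d}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\threenodes}[9]{\vcenter{\xymatrix@R=16pt@C=30pt@M=0pt@W=0pt@H=0pt{
\circ&&&\circ&&&\circ\\
&\circ\ar@{-}[ul]_(.5){#1}\ar@{-}[dl]^(.5){#2}\ar@{-}[rr]_(.25){#3}_(.75){#4}&&
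\circ\ar@{-}[u]_(.5){#5}\ar@{-}[rr]_(.25){#6}_(.75){#7}&&
\circ\ar@{-}[ur]^(.5){#8}\ar@{-}[dr]_(.5){#9}&\\
\circ&&&&&&\circ}}}

\begin{document}

\title[Splice diagram singularities as universal abelian covers]
{Splice diagram singularities as universal abelian covers in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen proved that the link of a splice diagram singularity is the universal abelian cover of a graph orbifold when an orbifold congruence condition can be met, and that it can always be met for diagrams with two nodes. We treat any number of nodes. We show that every splice diagram singularity, with its singular point removed, is diffeomorphic to the universal abelian cover of a closed $4$-manifold. The dimension cannot be lowered: there is a three node example whose link is not the universal abelian cover of any $3$-orbifold. We also give a necessary and sufficient arithmetic condition for the diagram to come from a graph orbifold, or from a graph manifold. Whenever it does, the link is the universal abelian cover, with no congruence condition.
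\end{abstract}
\maketitle

\section{Introduction}

The link of a normal surface singularity is a graph manifold. When it is a rational homology sphere ($\Q$HS), much of its topology is recorded by a weighted tree, its splice diagram. These diagrams go back to \cite{Sie80} and \cite{EN85}. To a diagram $\Gamma$ satisfying the semigroup condition, Neumann and Wahl \cite{NW05} attach equations defining isolated complete intersection singularities. If $\Gamma$ comes from a manifold $M$ that satisfies their congruence condition, they prove that the link $L$ of such a singularity is the universal abelian cover of $M$. The one node case is due to Neumann \cite{Neu83}.

Pedersen showed that the universal abelian cover depends only on the splice diagram \cite{Ped08}. In \cite{Ped10b} he proved that $L$ is the universal abelian cover of a graph orbifold with diagram $\Gamma$, provided that some orbifold with this diagram satisfies an orbifold congruence condition with reducible semigroup coefficients. He constructed such an orbifold for every two node diagram satisfying the semigroup condition. Neumann and Wahl later developed orbifold splice quotients \cite{NW20}, again under a congruence condition. That the congruence condition is topologically unnecessary for manifolds is asserted in \cite{NW10}. Wahl \cite[Section 5]{Wah22} states it as a conjecture, noting that it appears not to have been proved in full generality.

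With three nodes two things can go wrong. Both of the following diagrams satisfy the semigroup condition.
\[
\Gamma_1=\threenodes{2}{3}{10}{17}{2}{12}{43}{3}{5}
\]
\[
\Gamma_2=\threenodes{2}{3}{9}{7}{2}{5}{17}{2}{3}
\]
We will see that $\Gamma_1$ comes from a manifold, but from no orbifold satisfying the congruence condition. The diagram $\Gamma_2$ comes from no orbifold at all. Other diagrams of this second kind appear at the end of \cite{Ped10b}, where it is left open which diagrams come from orbifolds, and what the singularities of the remaining ones are.

The purpose of this article is to answer these two questions. We call a diagram \emph{positive} if its signs, weights and edge determinants are positive. Splice diagram singularities are always taken with respect to positive diagrams. The admissible monomials and the higher order terms in their equations are arbitrary.

\begin{mainthm}\label{A}
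Let $L$ be the link of any splice diagram singularity. Then $L\times\R$ is diffeomorphic to the universal abelian cover of a closed oriented $4$-manifold, which fibers over the circle and has the rational homology of $S^1\times S^3$. For the diagram $\Gamma_2$, the link $L$ itself is not the universal abelian cover of any $3$-manifold or $3$-orbifold.
\end{mainthm}

In dimension three, every hypothesis of Pedersen's theorem can be dropped except that the orbifold exists, and its existence can be read off from the diagram.

\begin{mainthm}\label{B}
The link of a splice diagram singularity with diagram $\Gamma$ is the universal abelian cover of every $\Q$HS graph orbifold with splice diagram $\Gamma$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $\Gamma$ be a positive splice diagram satisfying the ideal condition. Add a leaf of weight $1$ at each node that has no leaf. Then $\Gamma$ is the splice diagram of a graph orbifold $M$ with $\num{H_1^{orb}(M)}=d$ if and only if
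\begin{enumerate}
\item $d$ divides every edge determinant, and
\item for each prime $p$ there are integers $y_w$, one for each leaf, such that
\[
\ord_p\Big(\sum_w y_w\,l_{vw}\Big)=\ord_p(d)\qquad\text{for every node }v .
\]
\end{enumerate}
One can take $M$ to be a manifold if and only if, in addition, for each $p$ the $y_w$ can be chosen prime to $p$ at all leaves whose weight is divisible by $p$.
\end{mainthm}

Theorems \ref{A} and \ref{C} are the principal results. Theorem \ref{B} is the orbifold form of the statement in \cite{NW10,Wah22}, and it falls out of their proofs.

Section \ref{diagrams} fixes notation. Section \ref{model} builds a $3$-manifold $L(\Gamma)$ from the diagram alone, by a symmetric version of Pedersen's inductive construction \cite{Ped08,Ped10a}. Section \ref{equations} identifies it with the link, using the toric resolution of Cueto, Popescu-Pampu and Stepanov \cite{CPS24}. Theorems \ref{B}, \ref{A} and \ref{C} are proved in Sections \ref{orbifolds}, \ref{four} and \ref{realize} respectively.

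\section{Splice Diagrams}\label{diagrams}

A \emph{splice diagram} is a finite tree whose vertices are \emph{leaves} (valence $1$) and \emph{nodes} (valence at least $3$), with at least one node. Each node $v$ has a sign, and a weight $d_{ve}$ on each adjacent edge $e$. Leaves of weight $1$ are allowed. Let $d_v=\prod_e d_{ve}$. An edge $e$ between nodes $u$ and $v$ of positive sign has \emph{edge determinant}
\[
D_e=d_{ue}d_{ve}-\frac{d_u}{d_{ue}}\frac{d_v}{d_{ve}} .
\]
For a node $v$ and a leaf $w$, let $l_{vw}$ be the product of the weights adjacent to the path from $v$ to $w$ but not on it. Let $l'_{vw}$ be the same product without the weights at $v$. The part of $\Gamma$ beyond $e$, as seen from $v$, is $\Gamma_{ve}$, and $w\in\Gamma_{ve}$ means that $w$ is one of its leaves. Put $\od_{ve}=\gcd\{l'_{vw}: w\in\Gamma_{ve}\}$.

The \emph{ideal condition} says that $\od_{ve}$ always divides $d_{ve}$. It holds for the diagram of every $\Q$HS graph orbifold \cite[Section 3]{Ped10b}. The stronger \emph{semigroup condition} says that $d_{ve}=\sum_{w\in\Gamma_{ve}}\alpha_wl'_{vw}$ with integers $\alpha_w\ge0$.

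From now on $\Gamma$ is positive, satisfies the ideal condition, and has $n$ leaves. Let $N=\Z^n$, with basis $\epsilon_w$ indexed by the leaves, and let $l_v=\sum_wl_{vw}\epsilon_w$. With $f$ running over the edges at $v$, put
\begin{gather*}
a_{ve}=d_{ve}/\od_{ve},\qquad b_{ve}=\lcm_{f\ne e}a_{vf},\qquad c_{ve}=\frac1{b_{ve}}\prod_{f\neq e}a_{vf},\\
\mu_{ve}=\sum_{w\in\Gamma_{ve}}\frac{l'_{vw}}{\od_{ve}}\,\epsilon_w,\qquad
\lambda_{ve}=\sum_{f\ne e}\frac{b_{ve}}{a_{vf}}\,\mu_{vf},\\
N_v=\bigoplus_e\Z\mu_{ve},\qquad N_e=\Z\mu_{ve}\oplus\Z\lambda_{ve}.
\end{gather*}
If $e$ leads to a leaf $w$, then $\mu_{ve}=\epsilon_w$ and $a_{ve}=d_{ve}$.

Let $S_v$ be an oriented sphere with one hole for each edge at $v$. Let $\partial_e$ be a counterclockwise loop around the hole $e$, so that $H_1(S_v)=\bigoplus\Z\partial_e/(\sum\partial_e)$. Define
\[
\pi_v\colon N_v\to H_1(S_v),\qquad \pi_v(\mu_{ve})=a_{ve}\partial_e .
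\]
Then $\pi_v(\lambda_{ve})=-b_{ve}\partial_e$. Hence $\pi_v=x_{ve}\,\partial_e$ on $N_e\otimes\Q$, for a linear form $x_{ve}$.

\begin{lemma}\label{lattices}
\begin{enumerate}
\item $N_v$ and $N_e$ are direct summands of $N$, and $l_v=d_v\sum_e\mu_{ve}/a_{ve}$. Moreover $\ker\pi_v=N_v\cap\Q l_v$ and $N_e=\pi_v^{-1}(\Z\partial_e)$.
\item If $e$ joins nodes $u$ and $v$, then $\od_{ue}=c_{ve}\prod_{f\ne e}\od_{vf}$, $\mu_{ue}=\lambda_{ve}$ and $\lambda_{ue}=\mu_{ve}$. So $N_e$ is the same at both ends of $e$, and the numbers $a_{ve}$ determine all weights.
\item If $e$ joins nodes $u$ and $v$, then $x_{ve}(l_v)=0$ and $x_{ve}(l_u)=D_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\mu_{ve}$ at $v$ are primitive and have disjoint supports. The $\lambda_{ve}$ are primitive too, since $\gcd_{f\ne e}(b_{ve}/a_{vf})=1$. Together with $l_{vw}=l'_{vw}d_v/d_{ve}$ for $w\in\Gamma_{ve}$, this gives (1).

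For $f\neq e$ and $w\in\Gamma_{vf}$ we have $l'_{uw}=l'_{vw}\prod_{g\ne e,f}d_{vg}$. Therefore
\[
\sum_{w\in\Gamma_{ue}}l'_{uw}\epsilon_w=\Big(c_{ve}\prod_{f\ne e}\od_{vf}\Big)\lambda_{ve},
\]
which gives (2).

By (2), $d_v/d_{ve}=b_{ve}\od_{ue}$, and likewise at $u$. So
\[
D_e=\od_{ue}\od_{ve}(a_{ue}a_{ve}-b_{ue}b_{ve}),\qquad l_u=\od_{ue}\od_{ve}(a_{ue}\mu_{ve}+b_{ue}\lambda_{ve}),
\]
and (3) follows.
\end{proof}

\section{The Manifold of a Splice Diagram}\label{model}

Let $A_v=H_1(S_v)/\pi_v(N_v)$, a finite group. Let $F_v\to S_v$ be the corresponding connected abelian cover.

\begin{defn}
A \emph{$v$-block} is an oriented circle bundle $P\to F_v$ with a homomorphism $\kappa\colon H_1(P)\to N_v$ such that
\begin{itemize}
\item $\pi_v\kappa$ is induced by the projection $P\to S_v$;
\item $\kappa$ takes the fiber to the generator of $\ker\pi_v$ that is a positive multiple of $l_v$.
\end{itemize}
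\end{defn}

\begin{lemma}\label{blocks}
A $v$-block exists and is unique up to isomorphism. It has $c_{ve}$ boundary tori over the hole $e$, and $\kappa$ maps the first homology of each isomorphically onto $N_e$. Any permutation of these tori is induced by an orientation preserving diffeomorphism that preserves the other boundary tori and commutes with $\kappa$ on the boundary.
\end{lemma}

\begin{proof}
The bundle is $F_v\times S^1$, and the image of $H_1(F_v)$ in $H_1(S_v)$ is $\pi_v(N_v)$. So a splitting of $N_v\to\pi_v(N_v)$ gives a $\kappa$. Any other $\kappa$ differs from this one by a homomorphism $H_1(F_v)\to\ker\pi_v=\Z$, that is, by a change of trivialization.

The number of tori over $e$ is $\num{A_v/\langle\partial_e\rangle}=c_{ve}$. The claim about their homology follows from $N_e=\pi_v^{-1}(\Z\partial_e)$. For the $\kappa$ given by a splitting, all boundary curves of $F_v\times\{1\}$ over $e$ have the same image. So a diffeomorphism of $F_v$ inducing the permutation, times the identity of $S^1$, has the required properties.
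\end{proof}

\begin{ex}\label{brieskorn}
Let $(\gamma_{ie})$ be a $(\delta-2)\times\delta$ matrix with nonzero maximal minors, where $\delta$ is the valence of $v$. Consider
\[
Z=\Big\{t\in(\C^*)^\delta:\ \sum_e\gamma_{ie}t_e^{a_{ve}}=0\text{ for all }i\Big\}\subset N_v\otimes\C^* .
\]
The one-parameter subgroup given by $\ker\pi_v$ acts freely on $Z$. The map $t\mapsto[t_e^{a_{ve}}]$ exhibits $Z/\C^*$ as the $A_v$-cover of a projective line minus $\delta$ points. After truncating its ends, $Z/\R_{>0}$ is therefore a $v$-block, with $\kappa$ given by the winding numbers of the $t_e$. Equivalently, the block is the exterior of the coordinate knots in the link of a Brieskorn complete intersection.
\end{ex}

\begin{defn}
A \emph{pattern} consists of a finite set $C_{ve}$ for every node $v$ and adjacent edge $e$, together with the following data. If $e$ leads to a leaf, $C_{ve}$ is a point. If $e$ joins nodes $u$ and $v$ (taken in either order), there is a map
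\[
\rho_{ue}\colon C_{ue}\to\prod_{f\ne e}C_{vf}
\]
all of whose fibers have $c_{ve}$ elements.
\end{defn}

Given a pattern, take one $v$-block for each element of $\prod_eC_{ve}$. For each edge $e$ between nodes $u,v$ and each $(x,y)\in C_{ue}\times C_{ve}$, glue the $v$-block $(\rho_{ue}(x),y)$ to the $u$-block $(x,\rho_{ve}(y))$ along tori over $e$. Use each torus once, and use gluing maps that commute with $\kappa$. Fill each torus over a leaf $w$ with a solid torus whose meridian is $\kappa^{-1}(\epsilon_w)$. Call the result $L(\Gamma)$.

Since $x_{ue}(l_v)>0$, the two sides of a gluing induce the boundary orientations $-x_{ve}\wedge x_{ue}$ and $-x_{ue}\wedge x_{ve}$. These are opposite, so $L(\Gamma)$ is oriented.

\begin{lemma}
Up to orientation preserving diffeomorphism, $L(\Gamma)$ depends only on $\Gamma$.
\end{lemma}

\begin{proof}
Any two patterns are isomorphic: construct bijections $C_{ve}\to C'_{ve}$ commuting with the maps $\rho$ by induction on the size of $\Gamma_{ve}$. By Lemma \ref{blocks} it does not matter which torus of a block is used for which gluing. Finally, $\kappa$ determines the gluing maps up to isotopy.
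\end{proof}

Patterns arise from abelian covers in the following way.

\begin{lemma}\label{amalgam}
Suppose given an abelian group $H_v$ for each node. For each edge $e$ between nodes $u,v$, suppose given a group $H_e$ embedded in $H_v$ with index $c_{ve}$ and in $H_u$ with index $c_{ue}$. Let $H$ be $\bigoplus H_v$ modulo the identifications along the $H_e$. Then each $H_v$ embeds in $H$, and the graph with vertices $\bigsqcup H/H_v$ and edges $\bigsqcup H/H_e$ is the gluing graph of a pattern.
\end{lemma}

\begin{proof}
The group $H$ is an iterated pushout of abelian groups along injections, so the group of any subtree embeds in it. Let $H_{ve}$ be the group of $\Gamma_{ve}$, and put $C_{ve}=H_{ve}/H_e$. For an edge to a leaf put $C_{ve}=0$. Then
\[
H/H_e=C_{ue}\oplus C_{ve},\qquad H/H_v=\bigoplus_fC_{vf},\qquad H_{ue}/H_v=\bigoplus_{f\ne e}C_{vf}.
\]
Take for $\rho_{ue}$ the quotient map $H_{ue}/H_e\to H_{ue}/H_v$. Its kernel has order $c_{ve}$.
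\end{proof}

\section{Splice Diagram Equations}\label{equations}

In this section $\Gamma$ satisfies the semigroup condition. Take a variable $z_w$ for each leaf. An \emph{admissible monomial} is $M_{ve}=\prod_{w\in\Gamma_{ve}}z_w^{\alpha_w}$ with $\sum\alpha_wl'_{vw}=d_{ve}$. A \emph{splice diagram singularity} is the germ $X\subset(\C^n,0)$ defined by equations
\[
\sum_e\gamma_{vie}M_{ve}+R_{vi}=0,\qquad v\text{ a node of valence }\delta_v,\quad 1\le i\le\delta_v-2 .
\]
Here each matrix $(\gamma_{vie})_{i,e}$ has nonzero maximal minors, and $R_{vi}$ is a convergent series whose monomials have $l_v$-weight greater than $d_v$. The germ $X$ is an isolated complete intersection surface singularity \cite[Theorem 2.6]{NW05}.

For an edge $e$, let $\sigma_e\subset N\otimes\R$ be the cone spanned by $l_u$ and $l_v$ if $e$ joins two nodes, and by $l_v$ and $\epsilon_w$ if $e$ leads to a leaf $w$. We use two known facts.
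\begin{enumerate}
\item[(a)] \cite[Lemma 3.2]{NW05} For nodes $u\ne v$, the $l_v$-initial forms of the equations at $u$ are obtained by deleting $R_{ui}$ and the monomial pointing towards $v$. It follows that for a weight in the interior of $\sigma_e$ one deletes all the $R_{ui}$ and, at every node, the monomial pointing towards $e$.
\item[(b)] \cite[Theorems 1.1 and 1.2]{CPS24} The equations form a Newton non-degenerate complete intersection system. The cones $\sigma_e$ form the cone over an embedded copy of $\Gamma$, and their union is the local tropicalization of $X$.
\end{enumerate}

\begin{prop}\label{link}
The link of $X$ is $L(\Gamma)$, as an oriented manifold.
\end{prop}

\begin{proof}
Let $Z_v$ and $Z_e$ be the zero sets in $(\C^*)^n$ of the initial forms for $l_v$ and for the interior of $\sigma_e$. We first describe these sets.

Let $Y_{ve}$ be the zero set of the $l_v$-initial forms of the equations at the nodes of $\Gamma_{ve}$, in the torus with coordinates $z_w$, $w\in\Gamma_{ve}$. We claim that $Y_{ve}$ is a finite union of orbits of the one-parameter subgroup $\mu_{ve}$. Let $C_{ve}$ be the set of these orbits. For a leaf, $Y_{ve}=\C^*$.

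If $e$ joins $u$ and $v$, then $Y_{ue}$ is cut out of $\prod_{f\ne e}Y_{vf}$ by $\sum_{f\ne e}\gamma_{vif}M_{vf}=0$. On a product of orbits with parameters $t_f$, the monomial $M_{vf}$ is a nonzero constant times $t_f^{a_{vf}}$. By the condition on minors, the equations say that $(t_f^{a_{vf}})_{f\neq e}$ is proportional to a fixed vector with nonzero entries. The solutions form $c_{ve}$ orbits of $\lambda_{ve}=\mu_{ue}$. This proves the claim by induction, and it gives maps $\rho_{ue}$ that make the $C_{ve}$ a pattern.

The same substitution shows that $Z_v$ is a disjoint union of surfaces as in Example \ref{brieskorn}, indexed by $\prod_eC_{ve}$. Each $Z_e$ is a finite union of cosets of $N_e\otimes\C^*$. If $e$ joins $u$ and $v$, then $Z_e=Y_{ue}\times Y_{ve}$, and the cosets are indexed by $C_{ue}\times C_{ve}$.

Choose a regular subdivision of the positive orthant that refines the dual Newton fans and in which every $\sigma_e$ is a union of cones. By (b) and \cite[Theorem III.3.4]{Oka97}, the strict transform of $X$ in the toric modification is smooth and transverse to the orbits. Over the origin it meets only orbits of cones contained in some $\sigma_e$, and it meets them in the quotients of the sets $Z_v$ and $Z_e$.

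So the exceptional divisor consists of the closures of the curves $Z_v/\C^*$, together with a possibly empty chain of rational curves for each component of each $Z_e$. The chains for a leaf $w$ end in transverse branches of $\{z_w=0\}$. If $e$ joins $u$ and $v$, a puncture $t_e\to0$ of the component $(x',y)$ of $Z_v/\C^*$ lies on the chain $(x,y)$. Here $x\in C_{ue}$ is the orbit containing the limit of the coordinates outside $\Gamma_{ve}$, so $\rho_{ue}(x)=x'$. Thus the incidences are those of the pattern.

The link is the boundary of a regular neighborhood of the exceptional divisor. On the complement of the coordinate knots, let $\kappa$ be the homomorphism from $H_1$ to $N$ given by the winding numbers of the $z_w$. The punctured normal bundle of $Z_v/\C^*$ is $Z_v$. So the part of the link over each component of $Z_v/\C^*$, with this $\kappa$, is a $v$-block.

Each chain contributes a thickened torus. The gluings commute with $\kappa$, because $\kappa$ is defined globally. A meridian of $\{z_w=0\}$ has $\kappa=\epsilon_w$. Hence the link is $L(\Gamma)$.
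\end{proof}

\section{Graph Orbifolds}\label{orbifolds}

A $\Q$HS graph orbifold $M$ is described by a tree as follows; see \cite[Sections 2 and 3]{Ped10b}. Oriented pieces $M_v=S_v\times S^1$ are glued along tori $T_e$ to give a manifold $M^\circ$. The boundary torus of each leaf $w$ carries a class $\epsilon_w$ that is not a multiple of the fiber. If $\epsilon_w$ is $o_w$ times a primitive class, we fill in a solid torus with that primitive class as meridian and with cone angle $2\pi/o_w$ along the core. Since we allow leaves of weight $1$, we regard the decomposition as part of the data.

Put $N'=H_1(M^\circ)$, $N'_v=H_1(M_v)$ and $N'_e=H_1(T_e)$. Let $h_v\in N'_v$ be the fiber, and let $p_v\colon N'_v\to H_1(S_v)$ be the projection. An orientation of $h_v$ determines one of $S_v$. By Mayer--Vietoris, $N'$ is $\bigoplus N'_v$ modulo the identifications along the direct summands $N'_e$. So it is free of rank $n$ and contains each $N'_v$. The $\epsilon_w$ span a sublattice $N$ with $N'/N=H_1^{orb}(M)$, a group of finite order $d$.

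Let $B_{ve}$ be the first homology of the part of $M^\circ$ beyond $T_e$, with $B_{ve}=N'_e$ for a leaf. The diagram $\Gamma(M)$ has weights
\[
d_{ve}=\num{B_{ve}/(h_v,\ \epsilon_w: w\in\Gamma_{ve})},
\]
where an infinite group has order $0$. Its sign at $v$ is that of the linking number $\lk(h_v,h_v)$ of two fibers.

The next lemma extends to orbifolds the interpretations of $l_{vw}$ and $\od_{ve}$ in \cite[Section 12]{NW05}.

\begin{lemma}\label{recognize}
Let $M$ have the same underlying tree as $\Gamma$. Then $\Gamma(M)=\Gamma$ if and only if the $h_v$ and $\epsilon_w$ can be oriented so that for every node
\begin{equation}\label{conditions}
N_v\subset N'_v,\qquad p_v|_{N_v}=\pi_v,\qquad h_v\in\Q_{>0}\,l_v .
\end{equation}
In this case $l_v=d\,h_v$, $N\cap N'_v=N_v$ and $N\cap N'_e=N_e$.
\end{lemma}

\begin{proof}
We first compute with the weights of $\Gamma(M)$. For $e$ joining $u$ and $v$,
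\[
N'/h_v=\Big(\bigoplus_fB_{vf}/h_v\Big)\Big/\sum_f\partial_f,\qquad
B_{ue}/N'_e=\Big(\bigoplus_{f\ne e}B_{vf}/h_v\Big)\Big/\sum_{f\ne e}\partial_f .
\]
Fix a leaf $w\in\Gamma_{vf}$ and kill all $\epsilon_{w'}$ with $w'\ne w$. The resulting presentation matrices are square and block triangular. One diagonal block presents $B_{vf}/(N'_f,\epsilon_{w'})$, and the others have determinants $\pm d_{vg}$. By induction on the size of $\Gamma_{vf}$,
\begin{equation}\label{minors}
\num{B_{vf}/(N'_f,\ \epsilon_{w'}:w'\ne w)}=l'_{vw},\qquad
\num{N'/(h_v,\ \epsilon_{w'}:w'\ne w)}=l_{vw}.
\end{equation}
By Cramer's rule, $d\,h_v=\sum_w\pm l_{vw}\epsilon_w$. Under either hypothesis of the lemma, then, all weights of $\Gamma(M)$ are nonzero.

By \eqref{minors}, the $\pm l'_{vw}$ are the maximal minors of the map $\bigoplus_{w\in\Gamma_{ve}}\Z\epsilon_w\to B_{ve}/N'_e$. So its cokernel has order $\od_{ve}$, and its kernel is generated by a class $\mu'_{ve}\in N'_e$ with coordinates $\pm l'_{vw}/\od_{ve}$. Consequently
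\[
d_{ve}=\od_{ve}\,\num{N'_e/(h_v,\mu'_{ve})},
\]
and we can choose the sign of $\mu'_{ve}$ so that $p_v(\mu'_{ve})=a_{ve}\partial_e$.

Let $m$ be the meridian of a fiber of $M_v$. In the rational homology of $M_v$ minus that fiber,
\[
m+\sum_e\mu'_{ve}/a_{ve}=r_vh_v\qquad\text{for some }r_v\in\Q .
\]
Each $\mu'_{ve}$ bounds on the far side of $T_e$, so it does not link the fiber. Hence
\begin{equation}\label{sign}
r_v\lk(h_v,h_v)=1,\qquad r_vh_v=\sum_e\mu'_{ve}/a_{ve}\ \text{ in }N'\otimes\Q.
\end{equation}

Suppose $\Gamma(M)=\Gamma$, so that all $r_v>0$. For $e$ joining $u$ and $v$, write $h_v=\alpha\mu'_{ve}+\beta\mu'_{ue}$ and $h_u=\alpha'\mu'_{ve}+\beta'\mu'_{ue}$. Computing $\lk(h_u,h_v)$ from both sides gives
\[
\frac{\beta'}{\beta}\lk(h_v,h_v)=\frac{\alpha}{\alpha'}\lk(h_u,h_u).
\]
So $\alpha'/\alpha$ and $\beta'/\beta$ have the same sign. The coordinates of $h_u$ therefore have either all the same signs as those of $h_v$, or all the opposite signs. Thus we can choose orientations making all coordinates of all fibers positive. Then $d\,h_v=l_v$, and \eqref{sign} gives $\mu'_{ve}=\mu_{ve}$. This proves \eqref{conditions}. The last two equalities in the lemma follow by comparing ranks, because $N_v$ and $N_e$ are direct summands of $N$.

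Conversely, suppose \eqref{conditions} holds. The vector $\mu_{ve}$ of $\Gamma$ is primitive in $N$, is supported on $\Gamma_{ve}$, and lies in $N'_e=p_v^{-1}(\Z\partial_e)$. So it equals $\mu'_{ve}$. Hence $\Gamma(M)$ and $\Gamma$ have the same numbers $a_{ve}$, and so the same weights by Lemma \ref{lattices}(2), whose proof uses neither signs nor edge determinants. By \eqref{sign}, all signs of $\Gamma(M)$ are positive.
\end{proof}

\begin{prop}\label{uac}
If $\Gamma(M)=\Gamma$, then the universal abelian cover of $M$ is $L(\Gamma)$.
\end{prop}

\begin{proof}
Over $M^\circ$ it is the cover defined by $N'\to H=N'/N$. A component over $M_v$ is the cover belonging to the subgroup $N_v\subset N'_v$. By Lemma \ref{recognize} this is a $v$-block, with $\kappa$ induced by the covering map. In particular the gluings commute with $\kappa$, and the solid tori over a leaf $w$ have meridian $\kappa^{-1}(\epsilon_w)$.

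Put $H_v=N'_v/N_v$ and $H_e=N'_e/N_e$. The index $[H_v:H_e]$ is the number $c_{ve}$ of tori of a block over $e$. Since $N=\sum N_v$, the group $H$ is obtained from the $H_v$ as in Lemma \ref{amalgam}. So the blocks are glued according to a pattern.
\end{proof}

Propositions \ref{link} and \ref{uac} together prove Theorem \ref{B}. Because orbifolds are allowed, the theorem also applies to links that fail the semigroup condition.

\begin{cor}
Let $M$ be a $\Q$HS singularity link whose splice diagram has a node. For every sufficiently large integer $o$, the maximal abelian cover of $M$ branched to order $o$ along the knots of the leaves is the link of a splice diagram singularity.
\end{cor}

\begin{proof}
The diagram of $M$ is positive \cite{Ped08}. Give every leaf orbifold degree $o$. If $\Gamma_{ve}$ has $s$ leaves, this multiplies $d_{ve}$ by $o^s$, and $l'_{vw}$ by $o^{s-1}$ for $w\in\Gamma_{ve}$. Edge determinants are multiplied by $o^n$. The semigroup condition now asks that the original $o\,d_{ve}$ lie in the semigroup generated by the original $l'_{vw}$. By the ideal condition this holds for large $o$. Apply Theorem \ref{B}.
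\end{proof}

\section{Splice diagram singularities as covers of $4$-manifolds}\label{four}

The symmetries of different blocks need not fit together into a finite group acting on $L(\Gamma)$. We avoid this difficulty by letting a group act on each block times $\R$, in such a way that all boundary components have infinite cyclic stabilizers. The quotients can then always be glued. Write $\T=\R/\Z$.

\begin{prop}\label{local}
Let $(P,\kappa)$ be a $v$-block. There are a compact oriented $4$-manifold $W_v$ and a regular covering $P\times\R\to W_v$, with abelian deck group $H_v$, having the following properties.
\begin{enumerate}
\item $H_v$ acts on the coordinate $t\in\R$ by translations.
\item $W_v$ has one boundary component for each edge $e$ at $v$. It can be identified with $(N_e\otimes\T)\times\R/\tau_e\Z$, for some $\tau_e>0$, so that each boundary component of $P\times\R$ over $e$ is the cover $(N_e\otimes\T)\times\R$. These identifications respect $\kappa$, and respect $t$ up to a constant.
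\item There is a homomorphism $\iota_v\colon N_v\to H_1(W_v)$ with the same image as the natural map $j\colon H_1(P)\to H_1(W_v)$, such that $j=\iota_v\kappa$ on every boundary torus.
\end{enumerate}
\end{prop}

\begin{proof}
We drop $v$ from the notation, so that $N$ now denotes $N_v$.

\emph{Step 1: reduction to a circle bundle.}
Let $m_e$ be the order of $\partial_e$ in $A$, and let $m=\lcm_em_e$ be the exponent of $A$. The classes $m_e\partial_e$ generate $\pi(N)$. Up to isomorphism, the block and the statement depend only on the subgroup $\pi(N)\subset H_1(S)$, since $N\cong\pi(N)\oplus\Z$ and $N_e=\pi^{-1}(\Z\partial_e)$. So we may assume that $a_e=m_e$ for all $e$.

Let $\Sigma$ be the link of the Brieskorn complete intersection with exponents $m_e$, and let $K_e=\Sigma\cap\{t_e=0\}$. By Example \ref{brieskorn}, $P$ is the exterior of $K=\bigcup K_e$. The group
\[
G=\{g\in(S^1)^\delta:\ g_e^{m_e}\text{ is independent of }e\}
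\]
acts on $\Sigma$. Its identity component $G^0$ is a circle, and $G/G^0=A$. It acts freely off $K$. The stabilizer of a point of $K_e$ is the group $I_e$ of $m_e$-th roots of unity in the coordinate $e$, which maps isomorphically onto $\langle\partial_e\rangle\subset A$. Hence $G^0$ acts freely. So $\Sigma$ is a circle bundle over a closed surface $\overline F$, and $K_e$ consists of $\num A/m_e$ fibers.

\emph{Step 2: a free action on $\Sigma\times\R$.}
For each prime $p$ dividing $m$, choose an edge $e_p$ with $\ord_p(m_{e_p})$ maximal. The $p$-part of $A$ is the direct sum of the $p$-parts of the $\langle\partial_e\rangle$ with $e\ne e_p$. So there is a character $\chi\colon A\to\T$ that is injective on all of these summands. Its image is $\frac1m\Z/\Z$.

The $p$-parts of the $I_{e_p}$ generate a cyclic group that meets $G^0$ trivially. As $\T$ is divisible, there is a character $\psi\colon G\to\T$ that is an isomorphism on $G^0$ and is injective on this cyclic group. Then $\ker\psi$ maps isomorphically onto $A$. Put
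\[
H=\{(g,t)\in\ker\psi\times\R:\ \chi(g)\equiv t \bmod 1\}.
\]
This abelian group of rank one acts properly and cocompactly on $\Sigma\times\R$. An element with a fixed point has $t=0$ and $g\in I_e\cap\ker\psi\cap\ker\chi$ for some $e$. On each $p$-part of $I_e$ one of $\psi,\chi$ is injective, so $g=1$. Thus $\overline W=(\Sigma\times\R)/H$ is a closed oriented $4$-manifold that fibers over the circle.

We claim that $H_1(\overline W)=H$. The group $(G\times\R)/H$ is a $2$-torus, being connected because $H\to A$ is onto. The open set $U=((\Sigma-K)\times\R)/H$ is a principal bundle with this group over the punctured sphere, and so it is a trivial bundle. The arguments of the coordinates give a bundle map
\[
U\to\big((S^1)^\delta\times\R\big)/H
\]
over a map from the punctured sphere to $(S^1)^\delta/G=H_1(S)\otimes\T$. The latter map is an isomorphism on $H_1$, so the bundle map is too. Hence the kernel of $H_1(U)\to H$ is $H_1((S^1)^\delta)$, which is generated by the meridians of the $K_e$. These vanish in $\overline W$, and $H_1(U)\to H_1(\overline W)$ is onto. This proves the claim.

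In particular $b_1(\overline W)=1$. As $\overline W$ has Euler characteristic $0$, the group $H_2(\overline W)$ is finite.

\emph{Step 3: moving the knots.}
The stabilizers in $H$ of the components of $K\times\R$ may have torsion. So we replace $K\times\R$ by a moving family of fibers.

The group $H$ acts on $\overline F\times\R$, freely outside finitely many vertical lines. For each $e$, choose $\eta_e=(g_e,1/m_e)\in H$ and a smooth map $\R\to\overline F$ whose graph is invariant under $\eta_e$. By general position we may assume that the circles $(\text{graph})/\langle\eta_e\rangle$ embed disjointly in the free part of the $3$-orbifold $(\overline F\times\R)/H$. The $H$-orbit of the graph for $e$ then consists of
\[
[H:\langle\eta_e\rangle]=\num{\ker\chi}\cdot\frac m{m_e}=\frac{\num A}{m_e}
\]
disjoint graphs. Let $\mathcal K_e\subset\Sigma\times\R$ be the preimage of their union. Remove thin $H$-invariant tubular neighborhoods of the $\mathcal K_e$, fibered in each slice. Call the result $\widetilde W_v$, and put $W_v=\widetilde W_v/H$ and $H_v=H$.

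In the slice $t=0$, the set $\mathcal K_e$ consists of as many fibers as $K_e$. A fiber preserving isotopy of $\Sigma$ carries these fibers to $K_e$, for all $e$ simultaneously. So this slice of $\widetilde W_v$ is $P$, and $\widetilde W_v\cong P\times\R$.

Property (1) is clear. The group $H$ permutes the boundary components over $e$ transitively, with stabilizer $\langle\eta_e\rangle\cong\Z$. It preserves the oriented meridians and fibers, which form a basis of the homology of each boundary torus. This gives (2).

Let $\iota(\mu_e)$ be the meridian of the torus $\mathcal K_e/H\subset\overline W$. The exact sequence of the pair $(\overline W,W_v)$ reads
\[
H_2(\overline W)\to N\xrightarrow{\ \iota\ }H_1(W_v)\to H\to0 .
\]
By Step 2, $\iota$ is injective. Its image is the kernel of the map to the deck group, which is the image of $j$. On meridians, $j=\iota\kappa$ by definition.

It remains to check this equality on the fiber $h$. Since $\Sigma$ is a circle bundle, the sum of all meridians equals $rh$ in $H_1(P)$ for some integer $r$. Applying $\kappa$ shows that $r\ne0$. So $j(h)-\iota\kappa(h)$ is a torsion element of the torsion free group $\iota(N)$, and it vanishes. This gives (3).
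\end{proof}

\begin{thm}\label{fourmanifold}
For every positive splice diagram $\Gamma$ satisfying the ideal condition, $L(\Gamma)\times\R$ is the universal abelian cover of a closed oriented $4$-manifold $W$. It fibers over the circle and has the rational homology of $S^1\times S^3$.
\end{thm}

\begin{proof}
As $\Gamma$ is a tree, we can rescale $t$ on each $W_v$ so that the periods $\tau_e$ agree at the two ends of every edge between nodes. Glue the $W_v$ using the identifications in Proposition \ref{local}(2). Fill the boundary component of each leaf $w$ with the product of a circle and a solid torus with meridian $\epsilon_w$. This gives a closed oriented manifold $W$, on which $dt$ is a nowhere vanishing closed $1$-form.

By Mayer--Vietoris, $H_1(W)$ is $\bigoplus H_1(W_v)$ modulo the identifications along the edges and the relations $\iota_v(\epsilon_w)=0$. We claim that every $\iota_v(\mu_{ve})$ vanishes in $H_1(W)$. This is clear if $e$ leads to a leaf. If $e$ joins $v$ to a node $u$, then Lemma \ref{lattices}(2) and Proposition \ref{local}(3) give
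\[
\iota_v(\mu_{ve})=\iota_u(\lambda_{ue})=\sum_{f\ne e}\frac{b_{ue}}{a_{uf}}\,\iota_u(\mu_{uf}),
\]
and the claim follows by induction on the size of $\Gamma_{ve}$.

Since $H_1(W_v)/\iota_v(N_v)=H_v$, it follows that $H=H_1(W)$ is $\bigoplus H_v$ modulo the identifications along the stabilizers $H_e\cong\Z$. These have index $c_{ve}$ in $H_v$.

By Lemma \ref{amalgam}, the universal abelian cover $\widetilde W$ consists of finitely many copies of the products (block)$\times\R$. They are glued according to a pattern by maps commuting with $\kappa$, and filled with copies of (solid torus)$\times\R$. On $\widetilde W$ the form $dt$ is exact. Its primitive is a proper submersion $\widetilde W\to\R$ with fiber $L(\Gamma)$, so $\widetilde W\cong L(\Gamma)\times\R$.

Finally, $H_v$ has finite index in $H$, so $b_1(W)=1$. Hence $dt$ defines a fibration over the circle. The Euler characteristic of $W$ is then $0$, so $b_2(W)=0$.
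\end{proof}

With Proposition \ref{link}, this proves the first part of Theorem \ref{A}. In particular, the local fundamental group of a splice diagram singularity is always a commutator subgroup. This fails for complete intersections in general. For example, the group of the $E_7$ singularity has a characteristic quotient $S_3$, whereas a commutator subgroup acts trivially on every characteristic cyclic subquotient.

We now show that dimension four is needed. Splice diagram equations for $\Gamma_2$ are
\[
z_1^2+z_2^3+z_3z_5=0,\qquad z_1z_2^2+z_3^2+z_4z_5=0,\qquad z_1z_2z_3+z_4^2+z_5^3=0 .
\]

\begin{prop}\label{optimal}
The link $L=L(\Gamma_2)$ is not the universal abelian cover of any $3$-manifold or $3$-orbifold.
\end{prop}

\begin{proof}
All $\od_{ve}$ equal $1$, so there is one block for each node. From left to right we get $L=L_1\cup L_2\cup L_3$, where the $L_i$ are Seifert fibered over
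\begin{itemize}
\item a disk with three cone points of order $2$,
\item an annulus with one cone point of order $2$,
\item a disk with cone points of orders $2$ and $3$.
\end{itemize}
This is the JSJ decomposition of $L$. The pieces are pairwise non-homeomorphic, and each has a unique Seifert fibration up to isotopy. The surjection of $\pi_1(L_1)$ onto $\pi_1^{orb}(S^2(2,2,2))=(\Z/2)^2$ kills the boundary group, so it extends to $\pi_1(L)$. Thus $H_1(L;\Z/2)\ne0$.

Let $T=L_2\cap L_3$, and let $\mu,\lambda$ be the basis of $H_1(T)$ given by the middle node. The fibers of $L_2$ and $L_3$ are $h_2=14\mu+5\lambda$ and $h_3=17\mu+6\lambda$. They form a basis of $H_1(T)$. The kernel of $H_1(T)\to H_1(L_3)$ is $\Z\mu$.

We claim that a finite group $H$ acting smoothly and effectively on $L$ has order at most $2$. By Meeks and Scott \cite[Theorems 2.2 and 8.6]{MS86}, the JSJ tori and the Seifert fibrations of the pieces can be chosen $H$-invariant. Then $H$ preserves each $L_i$, and hence the three lines spanned by $h_2$, $h_3$ and $\mu$. So it acts on $H_1(T)$ by $\pm1$.

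Suppose $g\in H$ acts by $+1$. It then preserves the orientations of $L$, and of the fibers and bases of $L_2$ and $L_3$. After capping off the boundary, each of these two bases is a sphere on which $g$ has three fixed points. So $g$ acts trivially on both bases.

The periodic map $g|_T$ is trivial on homology, so it is conjugate to a translation. Since it preserves a circle of class $h_2$ and a circle of class $h_3$, the translation lies in
\[
(\Q h_2/\Z h_2)\cap(\Q h_3/\Z h_3)=0 .
\]
So $g$ fixes $T$ pointwise and preserves its sides. Having finite order, $g$ is the identity. This proves the claim.

Now suppose $L$ is the universal abelian cover of an orbifold $O$, with deck group $H$. Then $H$ is finite, so $\num H\le2$ and $H_2(H)=0$. In the five-term exact sequence
\[
H_2(H)\to H_1(L)_H\to H_1^{orb}(O)\to H\to0
\]
the map onto $H$ is an isomorphism. Hence the coinvariants $H_1(L)_H$ vanish. But a $2$-group has nonzero coinvariants on the nonzero vector space $H_1(L;\Z/2)$. This is a contradiction.
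\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Constructing an orbifold with a given splice diagram}\label{realize}

A leaf of weight $1$ stands for a nonsingular fiber. So adding such leaves does not affect whether a diagram comes from an orbifold, and we assume that every node has a leaf. We regard the integers $y_w$ of Theorem \ref{C} as the linear form $\phi$ on $N\otimes\Q$ with $\phi(\epsilon_w)=y_w$. Condition (2) then says that $\phi(l_v)/d$ is a unit of $\Z_{(p)}$ for every node $v$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Necessity.} Let $\Gamma(M)=\Gamma$. For $e$ joining $u$ and $v$, Lemmas \ref{lattices}(3) and \ref{recognize} give $p_v(h_u)=(D_e/d)\partial_e$. This proves (1).

Fix $p$. We construct $\phi\colon N'\to\Z$ with every $\phi(h_v)$ prime to $p$, working outwards from a node at which we set $\phi(h_v)=1$. Suppose $\phi(h_v)$ has been chosen, and let $e$ lead to a new node $u$. In a basis $s,h_v$ of $N'_e$ we have $h_u=q\,h_v+q's$ with $\gcd(q,q')=1$. One of the choices $\phi(s)=0$, $\phi(s)=1$ makes $\phi(h_u)$ prime to $p$.

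This defines $\phi$ on all the $h_v$, and on $N'_e$ for all edges between nodes. Since $v$ has a leaf, the classes $\partial_e$ of these edges are part of a basis of $H_1(S_v)$. So $\phi$ extends to each $N'_v$, and hence to $N'$. As $l_v=d\,h_v$, condition (2) holds.

Let $e$ lead from $v$ to a leaf $w$. Since $\phi(h_v)$ is a unit, the forms $x_{ve}$ and $\phi$ are a basis of the dual of $N'_e\otimes\Z_{(p)}$. Their values on $\epsilon_w$ are $d_{ve}$ and $y_w$. Therefore
\begin{equation}\label{degree}
p\mid o_w\iff p\mid d_{ve}\ \text{ and }\ p\mid y_w .
\end{equation}
This gives the extra condition when $M$ is a manifold.

\emph{Sufficiency.} Let $\phi_p$ be the form given for the prime $p$. The form with all $y_w=1$ satisfies all the requirements for all but finitely many primes, and we use it for those primes. Put $h_v=l_v/d$ and
\[
N'_v=\{\xi\in N_v\otimes\Q:\ \pi_v(\xi)\in H_1(S_v),\ \ \phi_p(\xi)\in\Z_{(p)}\text{ for all }p\}.
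\]
This group contains $N_v$. Since $\phi_p(h_v)$ is a unit at $p$, the kernel of $\pi_v$ on $N'_v$ is $\Z h_v$.

Moreover $\pi_v\colon N'_v\to H_1(S_v)$ is onto. Indeed, a rational preimage $\xi$ of a given class has $\phi_p(\xi)\in\Z_{(p)}$ for almost all $p$. By the Chinese remainder theorem, adding a suitable rational multiple of $h_v$ achieves this for all $p$. So we can identify $N'_v$ with $H_1(S_v\times S^1)$, with fiber $h_v$ and projection $\pi_v$.

The boundary torus over $e$ corresponds to the lattice
\[
\{\xi\in N_e\otimes\Q:\ x_{ve}(\xi)\in\Z,\ \ \phi_p(\xi)\in\Z_{(p)}\text{ for all }p\}.
\]
Suppose $e$ joins $u$ and $v$. Evaluating on $h_u$ and $h_v$ shows that on $N_e\otimes\Q$
\[
\frac{D_e}{d}\,\phi_p=\phi_p(h_u)\,x_{ve}+\phi_p(h_v)\,x_{ue}.
\]
By (1) the coefficient on the left is an integer, and by (2) both coefficients on the right are units at $p$. Hence the two ends of $e$ define the same lattice.

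Glue the pieces $S_v\times S^1$ by the identity maps of these lattices. As in Section \ref{model}, the gluings reverse the boundary orientations. Fill the remaining tori along the classes $\epsilon_w$, and call the resulting orbifold $M$.

The free group $H_1(M^\circ)$ has rank $n$ and maps to $N\otimes\Q$, with the classes $\epsilon_w$ going to the standard basis. So this map is injective and $M$ is a $\Q$HS. Conditions \eqref{conditions} hold by construction. Lemma \ref{recognize} gives $\Gamma(M)=\Gamma$ and $\num{H_1^{orb}(M)}=d$. By \eqref{degree}, applied to the $\phi_p$, the extra condition makes every $o_w$ equal to $1$.
\end{proof}

Only finitely many primes have to be examined, and for orbifolds only one value of $d$.

\begin{cor}\label{finite}
Let $\Gamma$ have $k\ge2$ nodes, and let $d$ be the greatest common divisor of its edge determinants. Put
\[
\Lambda=\Z^k\cap\Big\{\Big(\frac1d\sum_wy_wl_{vw}\Big)_v:\ y\in\Z^n\Big\}.
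\]
Then $\Gamma$ comes from a $\Q$HS graph orbifold if and only if
\begin{itemize}
\item each coordinate projection $\Lambda\to\Z$ is onto, and
\item for each prime $p<k$, some vector of $\Lambda$ has no coordinate divisible by $p$.
\end{itemize}
\end{cor}

\begin{proof}
If (2) holds for a divisor of $d$, it holds for $d$, by scaling $y$. After a further scaling by an integer prime to $p$, condition (2) for $d$ says that some vector of $\Lambda$ has no coordinate divisible by $p$. If this holds for all $p$, the projections are onto. Conversely, if the projections are onto, it holds for all $p\ge k$, since a vector space over $\Z/p$ is not a union of $p$ or fewer proper subspaces.
\end{proof}

For two nodes $u,v$ joined by $e$, write $d_{ue}$ and $d_{ve}$ as integer combinations of the $l'$. This gives admissible monomials with possibly negative exponents. At each node, divide the monomial for $e$ by the monomial of a leaf, and take for $y$ the exponents of the product of the two quotients. Both weights of this product equal $D_e$, so (2) holds with $d=D_e$. This recovers Pedersen's realization of two node diagrams.

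The criterion also accounts for the two unrealizable diagrams in \cite[Section 8]{Ped10b}, both of which fail at $p=2$. In the first, $d=2$, and all $l_{vw}$ at the right node are divisible by $4$. In the second, $d=30$. If $w$ is the leaf of weight $2$ at the top node, then (2) at that node forces $y_w$ to be even, while (2) at the central node forces it to be odd.

Our last example shows that Theorem \ref{B} cannot be deduced from \cite{Ped10b} by changing the orbifold.

\begin{ex}
Number the nodes of $\Gamma_1$ from left to right, and number its leaves so that their weights are $2,3,2,3,5$. The edge determinants are $26$ and $6$, and
\begin{gather*}
l_{v_1}=(30,20,72,60,36),\qquad l_{v_2}=(72,48,204,170,102),\\
l_{v_3}=(90,60,255,215,129).
\end{gather*}
Take $d=2$. The vector $y=(-1,1,1,-1,0)$ gives the values $2,10,10$, and works for all $p\ne5$. The vector $y=(0,0,0,0,1)$ works for $p=5$. By Theorem \ref{C}, $\Gamma_1$ comes from a manifold with $H_1=\Z/2$.

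The semigroup condition holds. At the middle node, $17\in\langle2,3\rangle$ and $12\in\langle3,5\rangle$. At $v_1$ the equation $10=12\alpha_3+10\alpha_4+6\alpha_5$ has only the solution given by the monomial $z_4$. At $v_3$ the equation $43=6\alpha_1+4\alpha_2+17\alpha_3$ has solutions, all with $\alpha_3=1$.

Let $M$ be any orbifold with diagram $\Gamma_1$. Its discriminant group $N'/N\subset(\Q/\Z)^5$ acts diagonally on the variables. The orbifold congruence condition asks that the admissible monomials at each node transform by the same character. If it holds, the exponent vectors $\phi_1$ of $z_4/z_1^2$ and $\phi_3$ of $z_1^{\alpha_1}z_2^{\alpha_2}z_3/z_4^3$ are integral on $N'$.

Since $\phi_1(l_{v_2})=26$ and $\phi_3(l_{v_2})=6$, the form $\phi=3\phi_1-13\phi_3$ vanishes on $h_{v_2}$. The middle leaf has weight $2$, so $\epsilon_{3}\in2N'+\Z h_{v_2}$, and $\phi(\epsilon_3)$ must be even. But $\phi(\epsilon_3)=-13$. So no orbifold with diagram $\Gamma_1$ satisfies the congruence condition.
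\end{ex}

All the coverings in this article are topological, and we do not claim that the deck transformations act holomorphically on the singularity. Theorem \ref{C} decides when there is an orbifold with the given diagram. It would be interesting to know when $L(\Gamma)$ is the universal abelian cover of an orbifold with a different one. By Proposition \ref{optimal}, this need not happen.

\begin{thebibliography}{Ped10b}

\bibitem[CPS24]{CPS24} M.~A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{Local tropicalizations of splice type surface singularities}, with an appendix by J. Wahl, Math. Ann. 390 (2024); arXiv:2108.05912.

\bibitem[EN85]{EN85} D. Eisenbud and W.~D. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem[MS86]{MS86} W.~H. Meeks III and P. Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. 86 (1986), 287--346.

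\bibitem[Neu83]{Neu83} W.~D. Neumann, \emph{Abelian covers of quasihomogeneous surface singularities}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 233--243.

\bibitem[NW05]{NW05} W.~D. Neumann and J. Wahl, \emph{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. 9 (2005), 699--755.

\bibitem[NW10]{NW10} W.~D. Neumann and J. Wahl, \emph{The end curve theorem for normal complex surface singularities}, J. Eur. Math. Soc. 12 (2010), 471--503.

\bibitem[NW20]{NW20} W.~D. Neumann and J. Wahl, \emph{Orbifold splice quotients and log covers of surface pairs}, arXiv:2011.09077.

\bibitem[Oka97]{Oka97} M. Oka, \emph{Non-degenerate complete intersection singularity}, Hermann, Paris, 1997.

\bibitem[Ped08]{Ped08} H.~M. Pedersen, \emph{Splice diagram determining singularity links and universal abelian covers}, arXiv:0811.2213.

\bibitem[Ped10a]{Ped10a} H.~M. Pedersen, \emph{Constructing universal abelian covers of graph manifolds}, arXiv:1011.0555.

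\bibitem[Ped10b]{Ped10b} H.~M. Pedersen, \emph{Splice diagram singularities and the universal abelian cover of graph orbifolds}, arXiv:1011.0890.

\bibitem[Sie80]{Sie80} L. Siebenmann, \emph{On vanishing of the Rohlin invariant and nonfinitely amphicheiral homology $3$-spheres}, Lecture Notes in Math. 788, Springer, 1980, 172--222.

\bibitem[Wah22]{Wah22} J. Wahl, \emph{Splice diagrams and splice-quotient surface singularities}, arXiv:2202.00587.

\end{thebibliography}

\end{document}
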